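\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newtheorem{lem}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{coro}{Corollary}
\newtheorem*{ques}{Question}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\sm}{\operatorname{sum}}
\newcommand{\act}{\operatorname{act}}
\newcommand{\cmax}{c_{\max}}

\title{Changing the sink of the Chip-firing game\\ on Eulerian digraphs in near-linear time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perrot and Pham proved that the distribution of the level of recurrent configurations of an Eulerian digraph does not depend on the sink, and Chan extended this to classes of recurrent configurations of a strongly connected digraph. The known proofs do not give an efficient way to pass from one sink to another. For an Eulerian digraph with $n$ vertices and $m$ arcs we construct a level-preserving bijection that makes at most $n-1$ exchanges in a spanning tree and is computed in time $O(m\log^2 m)$. It comes from a permutation of all spanning trees that also respects two other statistics, so their joint distribution with the level is independent of the sink. One of them gives a polynomial in two variables, with non-negative integer coefficients, which is the whole Tutte polynomial when the graph is undirected. We then show that Chan's theorem has no such efficient form: on strongly connected digraphs, given a class for one sink, it is NP-hard to find any class of the same level for another sink.

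\medskip\noindent
\textbf{Keywords.} Arborescence, bijection, Chip-firing game, complexity, Eulerian digraph, recurrent configuration, Sandpile model, Tutte polynomial.
\end{abstract}

\section{Introduction}

The Tutte polynomial $T_G(x,y)$ of an undirected graph is closely tied to the Chip-firing game. In this game a vertex that holds enough chips sends one along each of its outgoing arcs, and one vertex, the sink, absorbs all the chips it receives. The level of a recurrent configuration is its number of chips, suitably shifted. Merino L\'opez \cite{Mer97} proved that $T_G(1,y)$ counts recurrent configurations by level. In particular this count is the same for all sinks.

Perrot and Pham \cite{PP16} proved that sink-independence persists on Eulerian digraphs, and so extended $T_G(1,y)$ to this class. They conjectured a version for all strongly connected digraphs, in which configurations are replaced by equivalence classes. Chan \cite{Cha18} proved the conjecture by comparing generating functions with the game without a sink. He also identified the polynomial of an Eulerian digraph with its greedoid polynomial, which counts arborescences by external activity. T\'othm\'er\'esz \cite{Tot22} gave a proof of the Eulerian case by Ehrhart theory, and found that the polynomial is unchanged when all arcs are reversed.

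These results leave open how to carry a given configuration from one sink to another efficiently. On an undirected graph one can go through spanning trees with the bijection of Cori and Le Borgne \cite{CB03}. On a digraph this fails, since the set of arborescences changes with the root. The proof of Perrot and Pham is bijective, but it looks for the least number of extra chips that makes a certain stabilization preserve the level, and this number can be exponentially large on simple undirected graphs (see Section \ref{sec:algo}). To our knowledge no polynomial-time bijection was known for Eulerian digraphs.

In this paper we give one. It makes at most $n-1$ exchanges of arcs, a bound that cannot be lowered, and it runs in time $O(m\log^2 m)$, which is optimal up to the logarithmic factors. The construction acts on all spanning trees, not only on arborescences, and it allows the sink to be replaced by any integer vector of total $-1$. This gives a refinement in three variables of the theorem of Perrot and Pham. The refinement also contains the reversal theorem of T\'othm\'er\'esz, and the theorem of Murasugi and Stoimenow \cite{MS03} (see also \cite{HMV24}) that the number of spanning trees with $k$ arcs pointing to the root is independent of the root and symmetric in $k$.

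Perrot and Pham also asked for a Tutte polynomial in two variables for Eulerian digraphs. Awan and Bernardi \cite{AB20} defined extensions of $T_G(x,y)$ to all digraphs, whose coefficients are in general neither integral nor positive. Our bijection yields a sink-independent count of recurrent configurations that equals $T_G(x,y)$ on undirected graphs and the polynomial of \cite{PP16} at $x=1$. This answers their question only in part, because the variable $x$ detects only pairs of reverse arcs.

The statement one would like next is an efficient form of Chan's theorem for all strongly connected digraphs. We prove that there is none unless $\mathrm P=\mathrm{NP}$, even if the map is not required to be injective.

Several ingredients are classical. We encode configurations by a burning algorithm with delays, which is a variant of the bijections of \cite{CB03,Cha18} and is close to the labelling of regions of arrangements in \cite{HP16}. The level then becomes the external semi-activity of Li and Postnikov, as in \cite{Cha18,Tot22}. We move the sink continuously, as one moves the demands in a parametric flow problem, and at each change of basis we select the new arc by a matching of parentheses in the manner of \cite{GK76}. The two new points are that this matching preserves the level, and that a tree undergoes few changes along the way.

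Section \ref{sec:trees} encodes recurrent configurations by trees, and Section \ref{sec:cut} defines the exchange. Section \ref{sec:main} proves the refined sink-independence, and Section \ref{sec:algo} gives the algorithm. The polynomial in two variables is studied in Section \ref{sec:tutte}. Section \ref{sec:hard} treats strongly connected digraphs, and Section \ref{sec:open} lists what remains open.

\section{Recurrent configurations and spanning trees of an Eulerian digraph}
\label{sec:trees}

Let $G=(V,A)$ be a strongly connected multi-digraph with $n\ge2$ vertices and $m$ arcs. It has no loops, except in Section \ref{sec:tutte}. An arc $a$ goes from $a^-$ to $a^+$. We write $\deg(v)$ for the out-degree of $v$ and $\deg(u,v)$ for the number of arcs from $u$ to $v$. For a vector $f$ we write $f(X)=\sum_{v\in X}f(v)$, and $|f|$ for the sum of all its entries. The indicator vectors of a vertex and of a set are $\one_v$ and $\one_X$.

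Fix a sink $s$. A \emph{configuration} is a vector $c\in\N^{V\setminus\{s\}}$. A vertex $v\ne s$ with $c(v)\ge\deg(v)$ may \emph{fire}, that is, send one chip along each outgoing arc. Chips that reach $s$ are lost. Every maximal firing sequence ends in the same configuration $c^\circ$, which is \emph{stable}: $c^\circ\le\cmax$, where $\cmax(v)=\deg(v)-1$. A stable configuration is \emph{recurrent} if it can be obtained from any configuration by adding chips and stabilizing. Let $\C_s$ be the set of recurrent configurations, let $\beta(v)=\deg(s,v)$, and put
$$\sm_s(c)=\deg(s)+|c|.$$
The \emph{level} of $c\in \C_s$ is $\sm_s(c)$ minus the least value of $\sm_s$ on $\C_s$. The main theorem of \cite{PP16} says that the distribution of $\sm_s$ on $\C_s$ is independent of $s$ when $G$ is \emph{Eulerian}, that is, when in-degrees equal out-degrees. We assume that $G$ is Eulerian until Section \ref{sec:hard}.

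\begin{lem}[\cite{Dha90,HLMPPW08}]\label{lem:burn}
A configuration $c$ is recurrent if and only if $(c+\beta)^\circ=c$. In that case every vertex other than $s$ fires exactly once in the stabilization of $c+\beta$.
\end{lem}

We fix the following data once and for all. Choose a set $E$ of disjoint pairs of reverse arcs and call these pairs \emph{edges}. The other arcs are \emph{single}. The set $E$ may be empty; it matters only for the statistic $\act$ defined below. Number the edges $1,\dots,|E|$, and number the single arcs $|E|+1,|E|+2,\dots$. Both arcs of an edge receive its number. The \emph{delay} of an arc $a$ with number $i$ is $\tau(a)=2^i$.

Cycles, paths, forests and spanning trees are sets of arcs, taken without regard to directions. An \emph{arborescence rooted at $s$} is a spanning tree whose arcs all point away from $s$. The \emph{weight} of a traversed cycle is the sum of the delays of its forward arcs minus the sum of the delays of its backward arcs. Either a cycle consists of the two arcs of an edge, or its arcs have distinct numbers. Hence:

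\begin{lem}\label{lem:cycle}
The weight of a cycle is never zero. It is positive exactly when the arcs of highest number are traversed forward.
\end{lem}

A \emph{potential} of a forest $F$ is a function $\varphi:V\to\R$ with $\varphi(e^+)-\varphi(e^-)=\tau(e)$ for all $e\in F$. An arc $a$ is \emph{late} for $\varphi$ if $\varphi(a^-)+\tau(a)>\varphi(a^+)$, and \emph{tight} if equality holds. The potential $\varphi_T$ of a spanning tree $T$ is unique up to a constant. An arc $a\notin T$ is late for $\varphi_T$ when its fundamental cycle, traversed in the direction of $a$, has positive weight. By Lemma \ref{lem:cycle} it is never tight. Let $\ell(T)$ be the number of late arcs.

\begin{prop}\label{prop:burn}
For an arborescence $T$ rooted at $s$ and $v\neq s$, let $c_T(v)$ be the number of late arcs with head $v$. Then $T\mapsto c_T$ is a bijection from the arborescences rooted at $s$ to $\C_s$, and $\sm_s(c_T)=\ell(T)$.
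\end{prop}

\begin{proof}
Play the following \emph{timed game} from a stable configuration $c$. The sink fires once, at time $0$. A chip takes time $\tau(a)$ to cross the arc $a$. A vertex $v\ne s$ fires as soon as it holds $\deg(v)$ chips. Delays only withhold chips, so the firings, listed in order of time, form a legal sequence for $c+\beta$. The game therefore ends in $(c+\beta)^\circ$.

Let $c\in\C_s$. By Lemma \ref{lem:burn} each vertex fires once. For each $v\neq s$ choose an arc whose chip reaches $v$ at the instant when $v$ fires. Its tail fired strictly earlier, so these arcs form an arborescence $T$ rooted at $s$, and the firing times are a potential of $T$. No other arc is tight, so $T$ is unique and $v$ is empty just after it fires. Since $v$ ends with $c(v)$ chips, $c=c_T$.

Conversely, let $T$ be an arborescence rooted at $s$, with $\varphi_T(s)=0$. The configuration $c_T$ is stable because tree arcs are not late. Start from $c_T$ and let each $v$ fire at time $\varphi_T(v)$. As the in-degree of $v\ne s$ is $\deg(v)$, this vertex holds $\deg(v)-1$ chips just before that time. It is then completed by its tree arc, and it ends with $c_T(v)$ chips. So this schedule obeys the rule of the timed game, and the rule determines the schedule since delays are positive. Thus $c_T$ is recurrent by Lemma \ref{lem:burn}, and the first part of the proof recovers $T$ from it.

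Finally $\varphi_T\ge0$, so all $\deg(s)$ arcs with head $s$ are late. This gives $\sm_s(c_T)=\ell(T)$.
\end{proof}

\section{Exchanges across a cut}
\label{sec:cut}

Let $F$ be a spanning forest with two components, with vertex sets $S$ and $U$. Call the arcs between $S$ and $U$ \emph{crossing}. Fix a potential $\varphi$ of $F$ and consider the potentials $\varphi+\mu\one_U$ for $\mu\in\R$. Each crossing arc $a$ is tight for exactly one value $\mu(a)$. These values are distinct, since two crossing arcs that are tight together would close a cycle of weight zero. An arc $a$ from $U$ to $S$ is late when $\mu>\mu(a)$, and an arc $a$ from $S$ to $U$ is late when $\mu<\mu(a)$.

Let $N(\mu)$ be the number of late crossing arcs. As $\mu$ grows, $N$ steps up by one at each arc from $U$ to $S$, and down by one at each arc from $S$ to $U$. Since $G$ is Eulerian there are as many arcs of each kind, so $N(-\infty)=N(+\infty)$ and we may view $N$ as a function on a circle. For each $j$, the steps from $j$ to $j+1$ and the steps from $j+1$ to $j$ alternate around this circle.

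\begin{defi}
Match each step from $j$ to $j+1$ with the next step from $j+1$ to $j$ around the circle. Two matched arcs are \emph{mates} for $F$. If $a$ and $a'$ are mates, the passage from the tree $F+a$ to the tree $F+a'$ is an \emph{exchange}.
\end{defi}

Mates cross in opposite directions. The matching depends only on $F$. Indeed another choice of $\varphi$ translates all the values $\mu(a)$. Swapping the names $S$ and $U$ reverses the circle and swaps the two kinds of steps, which gives the same pairs.

\begin{lem}\label{lem:late}
An exchange preserves $\ell$.
\end{lem}

\begin{proof}
The tree $F+a$ has potential $\varphi+\mu(a)\one_U$. The set of late arcs inside $S$ and inside $U$ does not depend on $\mu$. If $a$ is a step between $j$ and $j+1$, in either direction, then $N(\mu(a))=j$, because a tight arc is not late. Mates have the same $j$.
\end{proof}

A spanning tree \emph{uses} an edge if it contains one of its two arcs. Such an edge is \emph{active} if no arc of its fundamental cut has a higher number. Let $\act(T)$ be the number of active edges of $T$. When all arcs are paired, this is the internal activity of Tutte.

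\begin{lem}\label{lem:edge}
The two arcs of a crossing edge are mates. An exchange preserves the set of used edges and the set of active edges.
\end{lem}

\begin{proof}
Let $\{e,\bar e\}$ be a crossing edge with number $i$, where $e$ goes from $S$ to $U$. With $\nu=\varphi(e^-)-\varphi(e^+)$ we have $\mu(\bar e)=\nu-2^i$ and $\mu(e)=\nu+2^i$. Let $a$ be another crossing arc. Then $\mu(a)-\nu$ is a signed sum of $\tau(a)$ and of the delays on the two paths of $F$ that join the ends of $a$ to those of $e$. The terms are distinct powers of two, all different from $2^i$. Such a sum has absolute value less than $2^i$ if all its exponents are less than $i$, and greater than $2^i$ otherwise.

So if $\mu(\bar e)<\mu(a)<\mu(e)$, then $a$ has a number less than $i$ and belongs to an edge. The other arc of that edge involves the same powers of two, so it lies in the same interval. The steps inside the interval thus come in pairs, with the up-step first in each pair. If $\bar e$ is a step from $j$ to $j+1$, then $N$ stays above $j$ on the open interval and equals $j+1$ at its right end. Hence $e$ is the mate of $\bar e$.

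It follows that an exchange either replaces an arc of an edge by the other arc of that edge, or replaces a single arc by a single arc $a'$. The set of used edges is unchanged in both cases, and in the first case so are all fundamental cuts. In the second case, the fundamental cut of an active edge contains no single arc. So this edge is not on the fundamental cycle of $a'$, its cut is unchanged, and it remains active. The same applies to the inverse exchange.
\end{proof}

\section{Sink-independence by a sequence of exchanges}
\label{sec:main}

\textbf{A first example.} Take three vertices $s,v,t$, with arcs $a_1,a_2$ from $s$ to $v$, arcs $a_3,a_4$ from $v$ to $t$, and arcs $a_5=(t,s)$, $a_6=(t,v)$, $a_7=(v,s)$. Let $E=\emptyset$ and $\tau(a_i)=2^i$. The configuration of $\C_s$ with one chip on $v$ and none on $t$ has sum $3$ and tree $\{a_2,a_4\}$. Remove the arc $a_4$, which enters $t$. With $U=\{t\}$ the steps of $N$ come in the order $a_6,a_5,a_3,a_4$ (up, up, down, down), so $a_4$ is exchanged for $a_6$. Now $v$ is entered twice, and we remove its old arc $a_2$. With $U=\{t,v\}$ the steps are $a_7,a_1,a_2,a_5$ (up, down, down, up), so $a_2$ is exchanged for $a_5$. The tree $\{a_5,a_6\}$ is an arborescence rooted at $t$. Its configuration has one chip on $s$ and none on $v$, and again has sum $3$.

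This procedure is a special case of a more general one. A \emph{charge} is a vector $z\in\Z^V$ with $|z|=-1$. For an arc $e$ of a spanning tree $T$, let $H(T,e)$ be the vertex set of the component of $T-e$ that contains $e^+$. Put
$$r_z(T)=\#\{e\in T: z(H(T,e))<0\}.$$
For $z=-\one_s$ this is the number of arcs of $T$ that point towards $s$, and we denote it by $r_s(T)$. It vanishes exactly on the arborescences rooted at $s$.

\begin{theo}\label{theo:main}
Let $G$ be an Eulerian digraph and let $z,z'$ be charges. There is a permutation $\Theta$ of the spanning trees of $G$ such that, for every spanning tree $T$:
\begin{enumerate}
\item $\ell(\Theta(T))=\ell(T)$ and $r_{z'}(\Theta(T))=r_z(T)$;
\item $T$ and $\Theta(T)$ use the same edges and have the same active edges;
\item $\Theta(T)$ is obtained from $T$ by at most $\frac{n-1}2\sum_v|z(v)-z'(v)|$ exchanges.
\end{enumerate}
For distinct vertices $s,t$, the choice $z=-\one_s$, $z'=-\one_t$ gives a bijection $\theta_{s,t}:\C_s\to\C_t$ that makes at most $n-1$ exchanges, with $\sm_t(\theta_{s,t}(c))=\sm_s(c)$ and $\theta_{t,s}=\theta_{s,t}^{-1}$.
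\end{theo}

We first treat the case $z=w-\one_s$, $z'=w-\one_t$, where $s\ne t$, $w\in\Z^V$ and $|w|=0$. For real $k\in[0,n]$ define
$$b_k=n\,w+\one_V-k\one_s-(n-k)\one_t,\qquad r^k(T)=\#\{e\in T: b_k(H(T,e))<0\}.$$
Note that $|b_k|=0$, $b_n=nz+\one_V$ and $b_0=nz'+\one_V$. For $\emptyset\ne H\subsetneq V$ the integer $nz(H)+|H|$ is non-zero, and it is negative exactly when $z(H)<0$. The same holds for $z'$. Changing $k$ by $\frac12$ changes $b_k(H)$ by at most $\frac12$. Therefore
\begin{equation}\label{eq:ends}
r^{n-1/2}=r^n=r_z,\qquad r^{1/2}=r^0=r_{z'}.
\end{equation}

Let $k\in\{1,\dots,n-1\}$ and $\emptyset\ne H\subsetneq V$. If $H$ contains both or neither of $s$ and $t$, then $b_k(H)\equiv|H|\not\equiv0\pmod n$. If $s\in H$ and $t\notin H$, then $b_k(H)=nw(H)+|H|-k$, which vanishes exactly when $|H|=k$ and $w(H)=0$.

Call an arc $e$ of a spanning tree $T$ \emph{$k$-critical} if $b_k(H(T,e))=0$. This means that $e$ lies on the path from $s$ to $t$, and that the component $S$ of $s$ in $T-e$ has $|S|=k$ and $w(S)=0$. These components are strictly nested along the path, so \emph{a tree has at most one $k$-critical arc}. Let $\sigma_k(T)$ be the tree obtained by exchanging this arc for its mate, and let $\sigma_k(T)=T$ if there is no such arc.

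\begin{lem}\label{lem:wall}
The map $\sigma_k$ is an involution, and $r^{k-1/2}(\sigma_k(T))=r^{k+1/2}(T)$.
\end{lem}

\begin{proof}
If $b_k(H)\neq0$, then $b_{k-1/2}(H)$ and $b_{k+1/2}(H)$ have the sign of the integer $b_k(H)$. This settles the case where $T$ has no $k$-critical arc.

Otherwise write $T=F+e$ and $\sigma_k(T)=F+e'$, where $F$ has components $S\ni s$ and $U\ni t$, and $b_k(S)=b_k(U)=0$. The arc $e'$ is the $k$-critical arc of $F+e'$, so $\sigma_k(F+e')=T$.

Let $g\in F$, and let $K$ be the component of $g^+$ in $F-g$. Each of the sets $H(F+e,g)$ and $H(F+e',g)$ is one of $K$, $K\cup S$, $K\cup U$, the unions being disjoint. So $b_k$ takes the value $b_k(K)$ on both. This value is non-zero because $g$ is not critical. Hence $g$ contributes equally to the two sides of the claimed equality.

It remains to compare $e$ and $e'$. We have $b_{k+1/2}(S)=b_{k-1/2}(U)=-\frac12$ and $b_{k+1/2}(U)=b_{k-1/2}(S)=\frac12$. Thus $e$ counts in $r^{k+1/2}(T)$ exactly when $e^+\in S$, and $e'$ counts in $r^{k-1/2}(F+e')$ exactly when $e'^+\in U$. These conditions are equivalent, as mates cross in opposite directions.
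\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main}]
In the case $z=w-\one_s$, $z'=w-\one_t$, put
$$\Theta=\sigma_1\circ\sigma_2\circ\dots\circ\sigma_{n-1}.$$
This is a permutation that makes at most $n-1$ exchanges. By Lemma \ref{lem:wall} and \eqref{eq:ends} it satisfies $r_{z'}\circ\Theta=r_z$, and Lemmas \ref{lem:late} and \ref{lem:edge} give the other properties. Any two charges are joined by $\frac12\sum_v|z(v)-z'(v)|$ steps of this kind, and we compose the corresponding permutations.

For $w=0$, the map $\Theta$ sends the arborescences rooted at $s$ onto those rooted at $t$, and Proposition \ref{prop:burn} turns it into $\theta_{s,t}$. Swapping $s$ and $t$ replaces $\sigma_k$ by $\sigma_{n-k}$, and hence $\Theta$ by its inverse.
\end{proof}

The bound $n-1$ cannot be lowered: on an undirected path with ends $s$ and $t$, the two arborescences have no arc in common.

\begin{coro}\label{coro:three}
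For a fixed choice of edges and numbers, the polynomial
$$\sum_{T}u^{r_s(T)}x^{\act(T)}y^{\ell(T)},$$
summed over all spanning trees, is independent of $s$, and its coefficients of $u^k$ and $u^{n-1-k}$ are equal. There is also a bijection between the recurrent configurations of $G$ and those of the reversed digraph, with the same sink, that preserves the sum and makes at most $(n-1)^2$ exchanges.
\end{coro}

\begin{proof}
Independence of $s$ is part of Theorem \ref{theo:main}. For the rest take $z=-\one_s$ and $z'=(n-1)\one_s-\one_V$. Then $z'(H)<0$ exactly when $s\notin H$, so $r_{z'}=n-1-r_s$, and $\sum_v|z(v)-z'(v)|=2(n-1)$. This gives the symmetry. The trees with $r_{z'}=0$ are the arborescences of the reversed digraph rooted at $s$. Reversing all arcs negates potentials and does not change which arcs are late, so Proposition \ref{prop:burn} applies to them.
\end{proof}

At $u=0$, $x=1$ the corollary gives the theorem of Perrot and Pham. The coefficient of $u^{n-1}$ at $x=1$ gives the reversal theorem of \cite{Tot22}, and $x=y=1$ gives the theorem of \cite{MS03}.

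\section{Computation of the change of sink}
\label{sec:algo}

\begin{theo}\label{theo:algo}
The configuration $\theta_{s,t}(c)$ can be computed deterministically in time $O(m\log^2m)$ on a word RAM.
\end{theo}

Let $T$ be an arborescence rooted at $s$. We claim that $\Theta(T)$ is the final tree of the following loop, started with $S=V$, $U=\emptyset$ and $v=t$.
\begin{quote}
While $v\ne s$: let $e$ be the arc of $T$ that enters $v$; move $v$ and its descendants in $T[S]$ from $S$ to $U$; exchange $e$ for its mate $e'$; set $v=e'^+$.
\end{quote}
Indeed, since $w=0$, the map $\Theta$ repeatedly exchanges the arc of the current path from $s$ to $t$ whose $s$-side is largest among those smaller than the previous one. The first such arc is the one that enters $t$. By induction, after each round the current tree consists of an arborescence $T[S]$ rooted at $s$, an arborescence on $U$ rooted at $t$, and an arc $e'$ from $U$ to $v\in S$. The arcs whose $s$-side is smaller than $S$ are those on the path from $s$ to $v$. If $v\ne s$, the largest of these sides belongs to the arc of $T$ that enters $v$. If $v=s$ there is none, and the process stops.

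\begin{proof}[Proof of Theorem \ref{theo:algo}]
Delays and potentials are never written down. We keep the current rooted forest in the dynamic trees of Sleator and Tarjan \cite{ST83}. In amortized time $O(\log n)$ these support linking a root below a vertex, cutting an arc, finding a nearest common ancestor, and finding the arc of highest number between a vertex and one of its ancestors. A signed sum of distinct powers of two has the sign of its largest term. So we can find in time $O(\log n)$ the sign of any such sum that is supported on two forest paths and two further arcs. Call this a \emph{query}.

\emph{From $c$ to $T$.} Simulate the timed game with a priority queue of travelling chips, adding each tree arc to the forest when its head fires. A chip is inserted only if its destination has not fired yet, and it is ignored on arrival if its destination has fired meanwhile. Thus at most one arc of each edge ever enters the queue, and tree arcs have passed through it. The difference of two arrival times is therefore a signed sum of distinct powers of two, and comparing them is a query. There are $O(m\log m)$ comparisons.

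\emph{The loop.} Let $F$ be the current tree without its arc between $S$ and $U$. It consists of two arborescences, and each round changes it by one cut and at most one link. Keep the crossing arcs in a balanced search tree, ordered by $\mu$ and labelled by their steps $\pm1$. Each node stores the sum and the least prefix sum of the labels in its subtree. Then the mate of a down-step from $j+1$ to $j$ is found in time $O(\log m)$, by searching backwards, cyclically, for the last place where $N\le j$.

The difference $\mu(a)-\mu(a')$ is the weight of the cycle of $F+a+a'$, suitably traversed. So a comparison is a query, or is immediate if $a$ and $a'$ form an edge. When a set $W$ moves from $S$ to $U$, we delete the arcs between $W$ and the old $U$, update $F$, and insert the arcs between $W$ and the new $S$. For two arcs that stay crossing, the cycle of $F+a+a'$ is unchanged, and so is their order. Each vertex moves at most once. Hence all the sets $W$ and their incident arcs are listed in total time $O(m)$, and each arc is inserted and deleted at most once. This again takes $O(m\log m)$ queries.

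\emph{From $\Theta(T)$ to $\theta_{s,t}(c)$.} An arc that forms an edge with a tree arc is late. For every other arc outside the tree, one query decides whether it is late.

The total time is $O(m\log m\log n)$.
\end{proof}

For comparison, the bijection of \cite{PP16} puts $\deg(s)+i$ chips on $s$ and stabilizes with sink $t$, for the least $i$ such that $t$ ends with $\deg(t)+i$ chips. It must send $\cmax$ to $\cmax$, so in that case $(i+1)(\one_t-\one_s)$ is an integer combination of firings. On an undirected graph, $i+1$ times the effective resistance between $s$ and $t$ is then an integer. Take a path on $k$ vertices with one end $s$, and join all its vertices to $t$. The resistance satisfies $R_1=1$ and $R_{k+1}=(R_k+1)/(R_k+2)$, so it is the ratio $F_{2k-1}/F_{2k}$ of two coprime Fibonacci numbers. Hence $i\ge F_{2k}-1$.

\section{Tutte-like properties of the generating function in two variables}
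\label{sec:tutte}

In this section loops are allowed, and an edge may consist of two loops at one vertex. A loop lies in no tree and in no cut, and it is always late, so Theorem \ref{theo:main} remains valid for trees. Define
$$P_G(x,y)=\sum_T x^{\act(T)}y^{\ell(T)},$$
where $T$ runs over the arborescences rooted at $s$. For a loopless digraph, Proposition \ref{prop:burn} makes this a sum over $\C_s$, and $P_G(1,y)=\sum_{c\in\C_s}y^{\sm_s(c)}$.

For an edge $e$, let $G\setminus e$ be obtained by deleting both arcs of $e$, and let $G/e$ be obtained from $G\setminus e$ by identifying the ends of $e$. The other edges are inherited. The idea of applying deletion, contraction and activities only to pairs of reverse arcs appears in \cite{AB20}, for a different polynomial.

\begin{theo}\label{theo:tutte}
The polynomial $P_G$ depends only on $G$ and $E$, and not on the sink or on the numbering. For every edge $e$,
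\begin{equation}\label{eq:dc}
P_G=\begin{cases}
y^2P_{G\setminus e}&\text{if $e$ consists of two loops},\\
xy\,P_{G/e}&\text{if $G\setminus e$ is disconnected},\\
y\,(P_{G\setminus e}+P_{G/e})&\text{otherwise.}
\end{cases}
\end{equation}
If all arcs are paired, then $P_G(x,y)=y^{|E|}\,T_{(V,E)}(x,y)$.
\end{theo}

\begin{proof}
Independence of the sink follows from Theorem \ref{theo:main}. When $E=\emptyset$, independence of the numbering follows from Proposition \ref{prop:burn}, each loop giving a factor $y$. In that case $P$ is also multiplicative when two digraphs are glued at one vertex, as one sees by taking that vertex as the root.

We next prove \eqref{eq:dc} for the edge $e$ of lowest number. The case of loops is clear, so let $e$ have distinct ends. By Lemma \ref{lem:cycle}, lateness depends only on the relative order of the numbers. Contraction is a bijection from the arborescences of $G$ that use $e$ to the arborescences of $G/e$. It changes neither the highest arc of the fundamental cycle of an arc outside $e$, nor the fundamental cut of another tree arc. The arc of $e$ outside the tree is late, and $e$ is active exactly when $G\setminus e$ is disconnected. So these trees contribute $xyP_{G/e}$ if $G\setminus e$ is disconnected, and $yP_{G/e}$ otherwise.

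The arborescences that avoid $e$ exist only if $G\setminus e$ is connected, and they are those of $G\setminus e$. Exactly one arc of $e$ is late for such a tree, since the two fundamental cycles traverse their common highest arc in opposite directions. Deleting $e$ changes the activity of no other edge. These trees contribute $yP_{G\setminus e}$.

We now give a formula that involves no numbering. For $X\subseteq E$, let $D_X$ be the digraph formed by the single arcs after the ends of each edge of $X$ have been identified. Its components are Eulerian; let $k(X)$ be their number. Let $\nu(X)$ be the nullity of the undirected graph $(V,X)$. For $G$ connected or not, put
$$Z_G=y^{|E|}\sum_{X\subseteq E}(y-1)^{\nu(X)}(x-1)^{k(X)-1}\prod_{K\text{ component of }D_X}P_K,$$
where each $K$ is taken with no edges. Splitting the sum according to whether $e\in X$ gives $Z_G=y^2Z_{G\setminus e}$ if $e$ consists of loops, and $Z_G=y(Z_{G\setminus e}+Z_{G/e})$ otherwise. If the ends of $e$ lie in different components of $G\setminus e$, then contracting $e$ glues two components of each $D_X$ at one vertex, so $Z_{G\setminus e}=(x-1)Z_{G/e}$. Thus $Z$ satisfies \eqref{eq:dc} for every edge. By induction on $|E|$ we get $P_G=Z_G$, which proves the first two claims. If all arcs are paired, each $K$ is a vertex without arcs, and the sum is the rank expansion of the Tutte polynomial.
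\end{proof}

A largest possible set $E$ is unique up to permutations of parallel arcs. With this choice, $P_G$ divided by its lowest power of $y$ is an invariant of the loopless Eulerian digraph $G$. It counts recurrent configurations by activity and level, it equals $T_G(x,y)$ if $G$ is undirected, and at $x=1$ it is the polynomial of Perrot and Pham.

\section{Change of sink on a strongly connected digraph}
\label{sec:hard}

Let $G$ now be any strongly connected digraph. The \emph{firing vector} of $v$ is $\sum_u\deg(v,u)\one_u-\deg(v)\one_v$. Let $L_s\subseteq\Z^{V\setminus\{s\}}$ be the lattice spanned by the firing vectors of all vertices, including $s$, with the coordinate $s$ dropped. A \emph{class} $B$ is the intersection of $\C_s$ with a coset of $L_s$, and $\sm_s(B)=\max_{c\in B}\sm_s(c)$. Chan \cite[Theorem 1.1]{Cha18} proved that the distribution of $\sm_s(B)$ is independent of $s$, as conjectured in \cite{PP16}. On an Eulerian digraph classes are singletons, and Theorem \ref{theo:algo} solves the following problem.

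\begin{quote}
\textsc{Change of sink.} The input is a strongly connected digraph, with its arcs listed one by one, two vertices $s,t$, and a configuration $c\in\C_s$ that has the largest sum in its class. The output is any vector of $\Z^{V\setminus\{t\}}$ whose coset modulo $L_t$ contains a class $B'$ with $\sm_t(B')=\sm_s(c)$.
\end{quote}

A valid output always exists by Chan's theorem. We ask neither for injectivity nor for an optimal representative of $B'$.

\begin{theo}\label{theo:hard}
If \textsc{Change of sink} can be solved in polynomial time, then $\mathrm P=\mathrm{NP}$.
\end{theo}

The halting problem of the game on directed multigraphs is known to be NP-complete \cite{FL16}. That does not give the theorem, since here the sum of the input class is known in advance.

We use two standard facts \cite{HLMPPW08}. The number of recurrent configurations is the determinant of the reduced Laplacian, and $c^\circ$ is recurrent whenever $c\ge\cmax$. For $x\in\Z^{V\setminus\{s\}}$ put
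$$\delta_s(x)=\min\{|f|: f\in\N^{V\setminus\{s\}},\ f\equiv x \bmod L_s\}.$$
The next lemma is close to \cite[Section 3]{Cha18}, and its proof extends an argument of \cite{PP16}.

\begin{lem}\label{lem:delta}
If the class $B$ lies in the coset of $x$, then $\sm_s(B)=m-n+1-\delta_s(\cmax-x)$.
\end{lem}

\begin{proof}
We have $\sm_s(\cmax)=m-n+1$, and $\cmax-c\ge0$ for $c\in B$. This proves that $\sm_s(B)$ is at most the right-hand side.

Conversely, let $f$ attain $\delta_s(\cmax-x)$. Replacing $f$ by $f^\circ$, we may assume that $c'=\cmax-f$ is a stable configuration. There is a positive integer vector $\pi$ such that firing each $v\in V$ exactly $\pi(v)$ times has no effect \cite{BL92}. Stabilize $c'+k\pi(s)\beta$. No vertex $v$ fires more than $k\pi(v)$ times, for just before the first violation $v$ would hold at most $c'(v)$ chips. So at most $k\sum_v\pi(v)\deg(v,s)=k\pi(s)\deg(s)$ chips are lost, which is the number of chips added. All vertices are reachable from $s$, so for large $k$ some firing sequence leads from $c'+k\pi(s)\beta$ to a configuration that is at least $\cmax$. The stabilization is then an element of $B$ with at least $|c'|$ chips.
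\end{proof}

We reduce from the computation of the size $\operatorname{vc}(H)$ of a minimum vertex cover of a simple graph $H$, which is NP-hard \cite{Kar72}. Assume that $H$ has an edge, and identify its $h$ vertices with the first $h$ primes. Form an index set $I$ and integers $d_i,g_i$ as follows. A vertex $p$ gives one index, with $(d_i,g_i)=(p,1)$. An edge $\{p,q\}$ gives two indices, with $(d_i,g_i)=(pq,1)$ and $(pq,pq-1)$. Put $D=\sum_id_i$ and $M=D^3$. Let $\omega_i=D^2$ for vertex indices and $\omega_i=D$ for edge indices. All these numbers are polynomial in $h$.

Let $\Gamma$ be the quotient of $\Z^I$ by the vectors $d_i\one_i$ and the vector $g$. For $\gamma\in\Gamma$ define
$$\alpha(\gamma)=\min_{\eta\in\gamma\cap\N^I}\omega\cdot\eta,\qquad \lambda(\gamma)=\min_{\eta\in\gamma\cap\N^I}|\eta|.$$
Both minima are attained in the box $Y=\prod_i\{0,\dots,d_i-1\}$. By the Chinese remainder theorem, $\gamma\cap Y$ has exactly one element $\eta^\gamma$ that vanishes at all vertex indices. Let $\eta^*$ be $0$ at vertex indices and $d_i-1$ at edge indices. Let $\gamma^*$ be its image in $\Gamma$, and put $\alpha^*=\alpha(\gamma^*)$.

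\begin{lem}\label{lem:vc}
We have $\alpha(\gamma)=\omega\cdot\eta^\gamma=D|\eta^\gamma|$, and $\alpha(\gamma)\le\alpha^*-D$ for $\gamma\ne\gamma^*$. Moreover
$$\lambda(\gamma^*)=\operatorname{vc}(H)+\sum_{\{p,q\}\text{ edge of }H}(pq-2).$$
\end{lem}

\begin{proof}
Every other element of $\gamma\cap Y$ has $\omega\cdot\eta\ge D^2>D|\eta^\gamma|$. This gives the first claim, and the second follows because $|\eta^\gamma|<|\eta^*|$ for $\gamma\ne\gamma^*$.

The elements of $\gamma^*\cap Y$ are the reductions of $\eta^*+kg$ for $k\in\Z$. A vertex $p$ contributes $k\bmod p$ to the sum of the entries. An edge contributes
$$\big((k-1)\bmod pq\big)+\big((-k-1)\bmod pq\big),$$
which is $pq-2$ if $pq\nmid k$ and $2pq-2$ if $pq\mid k$. The primes that do not divide $k$, together with one end of each edge with $pq\mid k$, form a vertex cover. This proves the lower bound. It is attained when $k\equiv1$ modulo the primes of a minimum cover and $k\equiv 0$ modulo the other primes of $H$.
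\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:hard}]
Put $N_i=\omega_i+1$ and $R=\sum_i(N_i-1)$. Let $G$ have vertex set $I\cup\{s,t\}$ and the following arcs:
\begin{itemize}
\item from each $i\in I$, there are $d_i\omega_i$ arcs to $s$ and $d_i$ arcs to $t$;
\item from $s$, there are $g_iN_i$ arcs to each $i\in I$ and $M-|g|$ arcs to $t$;
\item from $t$, there are $M$ arcs to $s$.
\end{itemize}
This digraph is strongly connected and has polynomial size. With $u_i=N_i\one_i-\omega_i\one_s-\one_t$, the firing vectors of $i$, $t$ and $s$ are
$$-d_iu_i,\qquad M(\one_s-\one_t),\qquad \sum_ig_iu_i-M(\one_s-\one_t).$$

For an integer vector $x$ write $x(i)=N_i\eta_i+\rho_i$ with $0\le\rho_i<N_i$, and let $\gamma$ be the image of $\eta$ in $\Gamma$. The list of firing vectors shows that a coset of $L_s$ is exactly described by $\rho$, $\gamma$ and the residue $j$ of $J=x(t)+|\eta|$ modulo $M$. Likewise a coset of $L_t$ is exactly described by $\rho$, $\gamma$ and the residue $j$ of $J=x(s)+\omega\cdot\eta$ modulo $M$. Listing the non-negative vectors of a coset, we obtain
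\begin{align}
\delta_s&=|\rho|+\min\{J+\omega\cdot\eta:\ \eta\in\gamma\cap\N^I,\ J\equiv j \bmod M,\ J\ge|\eta|\},\label{eq:ds}\\
\delta_t&=|\rho|+\min\{J+|\eta|:\ \eta\in\gamma\cap\N^I,\ J\equiv j \bmod M,\ J\ge\omega\cdot\eta\}.\label{eq:dt}
\end{align}

\emph{The input.} Let $f(i)=N_i\eta^*_i+N_i-1$ and $f(t)=M-1-|\eta^*|$. Then $0\le f\le\cmax$, so $c=\cmax-f$ is stable for the sink $s$. The digraph $G-s$ is acyclic, so the reduced Laplacian is triangular and its determinant is the number of stable configurations. Hence $c$ is recurrent. The coset of $f$ has $|\rho|=R$, $\gamma=\gamma^*$ and $j=-1$. In \eqref{eq:ds} we must have $J\ge M-1$, so
$$\delta_s(f)=R+M-1+\alpha^*=|f|.$$
By Lemma \ref{lem:delta}, $c$ has the largest sum in its class, and it is a valid input.

\emph{The output.} Let $x$ be a valid output, and let $(\rho,\gamma,j)$ describe the coset of $\cmax-x$ modulo $L_t$. By Lemma \ref{lem:delta} this coset has $\delta_t=R+M-1+\alpha^*$. Let $J_0$ be the least integer with $J_0\ge\alpha(\gamma)$ and $J_0\equiv j \bmod M$. Every $J$ allowed in \eqref{eq:dt} is at least $J_0$, and the pair $(\eta^\gamma,J_0)$ is allowed. As $|\rho|\le R$, we get
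$$M-1+\alpha^*\ \le\ J_0+|\eta^\gamma|\ <\ \alpha(\gamma)+M-1+D.$$
Lemma \ref{lem:vc} now forces $\gamma=\gamma^*$. The first inequality then gives $J_0\ge M-1$, since $\alpha^*\ge|\eta^*|$. Every $\eta\in Y$ has $\omega\cdot\eta\le M-1$, so $(\eta,J_0)$ is allowed for all $\eta\in\gamma^*\cap Y$. Hence $\delta_t=|\rho|+J_0+\lambda(\gamma^*)$, that is,
$$\lambda(\gamma^*)=R+M-1+\alpha^*-|\rho|-J_0.$$
The right-hand side is computed from $x$ in polynomial time, and by Lemma \ref{lem:vc} it gives $\operatorname{vc}(H)$.
\end{proof}

\section{Some open problems}
\label{sec:open}

Theorems \ref{theo:algo} and \ref{theo:hard} determine the complexity of changing the sink: it takes near-linear time on Eulerian digraphs, and it is NP-hard on strongly connected digraphs. Two questions remain on the Eulerian side.

The bijection of Perrot and Pham involves no choices, whereas ours uses a numbering of the arcs.

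\begin{ques}
Is there a level-preserving bijection $\C_s\to\C_t$, computable in polynomial time, that commutes with isomorphisms of the triple $(G,s,t)$?
\end{ques}

The polynomial of Theorem \ref{theo:tutte} does not involve $x$ when $G$ has no pair of reverse arcs. Following \cite{PP16}, call an arc a bridge if its removal destroys strong connectivity. One would like the contraction of any bridge to account for a factor $x$, so that a directed cycle on $n$ vertices has polynomial $x^{n-1}$. We have not found a natural statistic that achieves this and is independent of the sink.

\begin{ques}
Can internal activity be extended to single arcs, so that bridges contribute a factor $x$ and the joint distribution with the level is still independent of the sink?
\end{ques}

\end{document}
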